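\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rot}{\operatorname{rot}}
\newcommand{\lk}{\operatorname{lk}}

\title{Tuning and the pseudo-Anosov type of horseshoe orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Periodic orbits of Smale's horseshoe are organized by a rational height $q$ and a word $w$, the decoration. As part of their Decoration Conjecture, de Carvalho and Hall predicted that the braid type of an orbit is pseudo-Anosov whenever $q$ is smaller than the scope of $w$. We prove this for all heights and all decorations. The proof regards a reducible braid as a tuned one, and uses an integer, read off from the code of the orbit, which must be divisible by the order of the tuning.
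\end{abstract}

\maketitle

\section{Introduction}

The periodic orbits of Smale's horseshoe map $F$ are listed by binary words. Each orbit traces a braid, which by the Nielsen--Thurston classification \cite{Th} is of \emph{finite order}, \emph{reducible} or \emph{pseudo-Anosov}. The last case is the one with the strongest consequences: every homeomorphism of the disk with such an orbit has positive entropy and infinitely many other periodic orbits \cite{Bo}. It is therefore natural to ask how the type can be recognized from the word.

Hall \cite{Ha} attached to each orbit a rational number $q\in(0,\frac12]$, its \emph{height}, and determined the orbits of finite order. With a few exceptions for each $q$, an orbit of height $q$ has a code of the form
$$c_q\,x\,w\,y,\qquad x,y\in\{0,1\},$$
where the \emph{prefix} $c_q$ depends only on $q$. The word $w$ is called the \emph{decoration}. The heights at which a given $w$ can occur are bounded by a rational number $q_w$, its \emph{scope}. (All definitions are recalled in section \ref{sec:heights}.)

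In 2002 de Carvalho and Hall \cite{dCH1} proposed a description of horseshoe braid types in these coordinates, now known as the \emph{Decoration Conjecture}. One of its assertions is that every orbit with $q<q_w$ is pseudo-Anosov. This holds when the period is prime, since a cyclic braid on a prime number of strands is irreducible (see \cite{Bo}). It also holds for the special families whose train tracks have been constructed \cite{dCH2}, and the forcing relation has been studied for the so-called lone decorations in \cite{dCH3}. To our knowledge the general case has remained open. The main goal of this paper is to prove it.

\begin{theorem}\label{main}
Let $w$ be any decoration and let $q$ be a rational number with $0<q<q_w$. Then for all $x,y\in\{0,1\}$ the horseshoe orbit with code $c_q\,x\,w\,y$ has pseudo-Anosov braid type.
\end{theorem}

The approach has a parallel in the work of Carminati and Tiozzo \cite{CT} on $\alpha$-continued fractions. They organize parameter space by \emph{tuning operators}, which are substitutions on expansions. They follow an integer, the matching index, which is multiplicative under tuning, and they reach the untuned parameters through \emph{dominant} strings, whose beginning beats all their suffixes.

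The same substitutions act on horseshoe codes (see the Appendix), and they replace each strand of a braid by a \emph{tube} of $d$ strands. The condition $q<q_w$ is a form of dominance, and it easily implies that the code is not tuned. This is not enough, because different codes can give conjugate braids, so tubes need not be visible in the code. We need an integer which is read off from the code, but which behaves multiplicatively for \emph{all} tubes.

For each $q<\frac12$ there is a distinguished periodic point $\zeta_q$, which belongs to an orbit of finite order. We define the \emph{index} $\mu(P)$ of an orbit $P$ of height $q$ as the number of points of $P$ which are larger than $\zeta_q$ in the unimodal order. We write $\rot(P)$ for the rotation number of $P$ around the fixed point with code $1$.

\begin{theorem}\label{divide}
Let $P$ be a horseshoe orbit of period $N$ and height $q<\frac12$, with $\rot(P)\neq q$. If $P$ has tubes of size $d$, then $d$ divides $\mu(P)$. In particular, if $\mu(P)$ and $N$ are coprime, then $P$ has pseudo-Anosov braid type.
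\end{theorem}

The orbits of Theorem \ref{main} turn out to have index $1$. For instance, $100001111$ has $q=\frac15$, $w=1$ and $q_w=\frac12$. Its period is $9$ and it turns $3$ times around the fixed point, so neither of these two numbers rules out tubes of size $3$, whereas the index does. The divisibility in Theorem \ref{divide} cannot be improved:

\begin{theorem}\label{sharp}
Let $0<q<q_w$ and $x\in\{0,1\}$, and let $\tau$ be the tuning operator associated to the word $c_q\,x\,w$. If $z$ is a sequence of period $d\geq2$, then the orbit of $\tau(z)$ has height $q$, rotation number larger than $q$, tubes of size $d$, and index exactly $d$.
\end{theorem}

Note that the hypothesis on $\rot(P)$ is needed. The reducible orbit $100101$ has index $1$, and its height and rotation number are both $\frac13$. It has empty decoration and $q=q_w$, so the inequality in Theorem \ref{main} has to be strict.

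We do not prove the other assertions of the Decoration Conjecture, which concern equality of braid types, train tracks and the forcing order. We also do not address the parallel problem of recognizing satellites among Lorenz knots \cite{BK,dPP,It}. Our tools are classical: linking numbers are multiplied under cabling, and fixed point indices can be sorted by linking numbers \cite{Fr,Ma}. What is new is a choice of test orbits for which the resulting count has only two terms (Proposition \ref{twoterms}).

The paper is organized as follows. Section \ref{sec:back} fixes the notation for itineraries and braids, and section \ref{sec:heights} recalls heights and decorations. In section \ref{sec:tuning} we study the effect of tuning on linking numbers. Theorem \ref{divide} is proved in section \ref{sec:index}, and Theorems \ref{main} and \ref{sharp} in section \ref{sec:dom}.

\section{Background and definitions}\label{sec:back}

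\subsection{Itineraries.}

Let $\Sigma$ be the space of binary sequences $z=z_0z_1\dots$, and let $\sigma$ be the shift. We write $\overline u$ for the infinite repetition of a word $u$. A word is \emph{even} or \emph{odd} according to the parity of the number of its $1$'s. The \emph{unimodal order} is defined by
$$u0\ldots<u1\ldots\ \text{ if $u$ is even},\qquad u0\ldots>u1\ldots\ \text{ if $u$ is odd}.$$
Thus, prefixing an even word preserves the order, and prefixing an odd word reverses it. Closed intervals are closed in the product topology.

Let $o:=\overline1$. We call $z$ \emph{right} if $z>o$ and \emph{left} if $z<o$. Sequences which begin with $0$ are left, and $1z$ is right if and only if $z$ is left. For a sequence which begins with $1$ we set
$$(1z)^+:=10z.$$
This operation is increasing. Moreover $0z<z$, hence $(1z)^+>1z$, unless $z=\overline0$.

\subsection{Laps.}

For $\ell\geq2$, consider the two words of length $\ell$
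$$A_\ell:=10^{\ell-2}1,\qquad B_\ell:=10^{\ell-2}0.$$
Let $z$ be a right sequence which does not end in $\overline0$ or $\overline1$. A left sequence beginning with $1$ is shifted to a right one. Therefore, between two consecutive right points of the orbit of $z$ one reads a word $A_\ell$ or $B_\ell$, which we call a \emph{lap}. Conversely, if $z$ is right, then $A_\ell z$ and $B_\ell z$ are right, with first lap $A_\ell$ and $B_\ell$ respectively.

We denote by $S_j(z)$ the total length of the first $j$ laps of $z$. Passing from $z$ to $z^+$ lengthens the first lap by one, so $S_j(z^+)=S_j(z)+1$.

\begin{lemma}\label{compare}
Let $z\neq z'$ be right sequences as above, and suppose that all the laps of $z'$ are of type $A$. If $j$ is the first index at which their laps differ, then $z<z'$ if and only if $S_j(z)<S_j(z')$.
\end{lemma}

\begin{proof}
The words $A_\ell$ are even, so we may assume $j=1$. For any right sequences $z^1,z^2,z^3$ we have $A_\ell z^1<B_\ell z^2<A_{\ell+1}z^3$. The first inequality holds because $10^{\ell-2}$ is odd, and the second because $10^{\ell-1}$ is odd and $1z^3<o<z^2$. The claim follows.
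\end{proof}

\subsection{The horseshoe and its braids.}

We use the standard model of $F$ (see \cite{HW,Ha}). It is a diffeomorphism of a closed disk $D$, equal to the identity on $\partial D$. Its periodic points are the points of $\partial D$, a fixed sink, and one saddle for each periodic sequence. We identify saddles with their sequences. The fixed point index of $F^n$ at a saddle $z=\sigma^nz$ is $-(-1)^{e(z)}$, where $e(z):=z_0+\dots+z_{n-1}$.

An isotopy from the identity to $F$, fixed on $\partial D$, embeds the mapping torus in $S^3$ and turns periodic orbits into closed braids. The strip with symbol $0$ is untwisted, and the strip with symbol $1$ makes a positive half turn. The braid of a finite union of saddle orbits is the positive permutation braid given by the action of $\sigma$ on its points, listed in the unimodal order. The sink, the saddle $\overline0$ and the points of $\partial D$ have linking number zero with all other orbits.

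Given a saddle orbit $P$, let
$$\nu(z):=\#\{p\in P\ :\ p>z\}.$$

\begin{lemma}\label{link}
Let $z=\sigma^nz$, with $z\notin P\cup\{o\}$. The closed curve traced by $z$ in time $n$ has linking number
$$\lk_n(z):=\sum_{0\leq k<n,\ z_k=1}\nu(\sigma^{k+1}z)$$
with $P$. Its linking number with $o$ is the number of right points among $z,\sigma z,\dots,\sigma^{n-1}z$.
\end{lemma}

\begin{proof}
The linking number with $P$ counts the pairs $(k,p)$ such that $\sigma^kz>p$ and $\sigma^{k+1}z<\sigma p$. These two conditions together are equivalent to $z_k=1$ and $\sigma p>\sigma^{k+1}z$. Since $\sigma$ permutes $P$, the formula follows. The second claim is the case $P=\{o\}$.
\end{proof}

Accordingly, the \emph{rotation number} $\rot(P)$ is the proportion of right points in $P$, that is, the inverse of the average length of its laps.

\section{Heights and decorations}\label{sec:heights}

Let $q=m/n\in(0,\frac12)$ be in lowest terms, and let $\theta:=n/m>2$. We define two right sequences $\lambda=\lambda_q$ and $\rho=\rho_q$, all of whose laps are of type $A$, by
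$$S_j(\lambda)=\lceil j\theta\rceil,\qquad S_j(\rho)=\lfloor j\theta\rfloor+1\qquad(j\geq1).$$
The first $m$ laps of $\lambda$ form a word $v1$ of length $n$, where $v=v_q$ is odd, and $\lambda=\overline{v1}$. Note that $\lambda$ begins with $10$. The first $m-1$ laps of $\rho$ are those of $\lambda$, and the next one is longer by one. Hence the first $m$ laps of $\rho$ form the word
$$c_q:=v01.$$
For instance, $c_{1/3}=1001$ and $c_{2/5}=101101$. We also set $\zeta=\zeta_q:=\overline{v0}$, so that $\lambda<\zeta$.

We call the orbits of $\lambda$ and $\zeta$ the \emph{rotation orbits}, and denote their union by $R_q$. Each has $m$ laps per period, period $n$ and rotation number $q$. They have the same lap lengths, and differ only in the type of the $m$-th lap.

We shall use the following results of Hall.

\begin{proposition}[\cite{Ha}; see also \cite{dCH1}]\label{hall}
The height is a non-increasing function $\Sigma\to[0,\frac12]$. A sequence $z$ has rational height $q\in(0,\frac12)$ if and only if $\lambda_q\leq z\leq\rho_q$. Define the height of a periodic orbit as the height of its largest point. Then:
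\begin{enumerate}
\item an orbit of period at least $2$ has positive rational height;
\item the only orbits of height $q\in(0,\frac12)$ whose braid type has finite order are the two rotation orbits.
\end{enumerate}
\end{proposition}

The \emph{code} of an orbit is the period of its largest point. Following \cite{dCH1}, the \emph{scope} $q_w$ of a (possibly empty) word $w$ is the height of the orbit of $\overline{10w0}$. By Proposition \ref{hall},
\begin{equation}\label{scope}
q<q_w\quad\Longleftrightarrow\quad\text{every shift of $\overline{10w0}$ is smaller than $\lambda_q$.}
\end{equation}

\begin{definition}
The \emph{index} of an orbit $P$ of height $q<\frac12$ is $\mu(P):=\nu(\zeta_q)$.
\end{definition}

The next lemma collects what we need about the rotation orbits.

\begin{lemma}\label{rotation}
Let $q=m/n<\frac12$.
\begin{enumerate}
\item[(i)] Every right point $z\in R_q$ satisfies $z^+\geq\rho$.
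\item[(ii)] Every point of $R_q$ other than $\lambda$ and $\zeta$ is smaller than $\lambda$.
\item[(iii)] If $z=\sigma^nz$ has rotation number $q$, and no shift of $z$ is larger than $\rho$, then $z\in R_q$.
\item[(iv)] If $P$ has height $q$ and is not a rotation orbit, then $\max P>\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be the right point obtained from $\lambda$ or $\zeta$ by removing $i$ laps, with $0\leq i<m$. Then
$$\lfloor j\theta\rfloor\leq S_j(z)=\lceil(i+j)\theta\rceil-\lceil i\theta\rceil\leq\lceil j\theta\rceil.$$
The lower bound gives $S_j(z^+)\geq S_j(\rho)$ for all $j$, hence (i) by Lemma \ref{compare}. If $i>0$, the upper bound is strict for $j=m-i$, and all earlier laps of $z$ are of type $A$. So $z<\lambda$ by Lemma \ref{compare}, which proves (ii).

(iii) We have $S_m(z')=n$ for every right point $z'$ in the orbit of $z$. Starting from a lap where the periodic function $j\mapsto S_j(z')-j\theta$ is minimal, we may assume that $S_j(z')\geq j\theta$ for all $j$. For $j<m$ this says that $S_j(z')\geq S_j(\rho)$. Since $z'\leq\rho$, Lemma \ref{compare} shows that the first $m-1$ laps of $z'$ are those of $\rho$. The length of the $m$-th lap is then determined, so $z'$ is $\lambda$ or $\zeta$.

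(iv) Let $M:=\max P$, and suppose that $\lambda<M<\zeta$. Then $M$ begins with $v$. If $M=v0M'$, then $M<\zeta$ gives $M'>\zeta>M$, which is absurd. If $M=v1M'$, then $M>\lambda$ gives $M'>\lambda$. On the other hand $v1M'\geq M'$, so $(v1)^kM'\geq M'$ for all $k$, and in the limit $\lambda\geq M'$. This is again a contradiction.
\end{proof}

\section{Tuning}\label{sec:tuning}

\subsection{Tuning operators and tubes}

Let $u$ be a non-empty word such that $u0$ and $u1$ are both codes of orbits of period $|u|+1$. The \emph{tuning operator} $\tau_u:\Sigma\to\Sigma$ replaces each $0$ by the even one of these two words, and each $1$ by the odd one. Its topological counterpart is the following notion.

\begin{definition}
An orbit $P$ has \emph{tubes of size} $d\geq2$ if $F$ is isotopic, relative to $P\cup\partial D$, to a diffeomorphism which cyclically permutes $s\geq2$ disjoint closed disks, each containing $d$ points of $P$.
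\end{definition}

In this case the period of $P$ is $sd$. If $z$ has period $d\geq2$, then the orbit of $\tau_u(z)$ has tubes of size $d$: this is the classical relation between renormalization and cabling \cite{Ho}.

More generally, an orbit has tubes if and only if its braid type is reducible. Indeed, the images of a reducing curve all enclose the same number of points, so they are not nested, and they bound disjoint disks which are permuted cyclically.

\subsection{Linking polynomials}

Let $P$ be an orbit of period at least $2$, and let $n,r$ be integers with
\begin{equation}\label{range}
0<r<n/2,\qquad r/n\neq\rot(P).
\end{equation}
Let $Z_{n,r}$ be the set of sequences $z=\sigma^nz$ with rotation number $r/n$. It is disjoint from $P\cup\{o\}$. We define the \emph{linking polynomial}
$$\Lambda_{n,r}(t):=\sum_{z\in Z_{n,r}}(-1)^{e(z)}\,t^{\lk_n(z)}.$$
The following statement plays the role of the product formula for the matching index in \cite{CT}.

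\begin{proposition}\label{product}
If $P$ has tubes of size $d$ and \eqref{range} holds, then $\Lambda_{n,r}(t)$ is a polynomial in $t^d$.
\end{proposition}

We first need to know that the tubes can be chosen to avoid the fixed point $o$. This is an instance of the unremovability of essential orbits, due to Asimov and Franks \cite{AF}.

\begin{lemma}\label{fixed}
If $P$ has tubes of size $d$, then the diffeomorphism $g$ which permutes the disks can be chosen to be isotopic to $F$ relative to $P\cup\{o\}\cup\partial D$. The point $o$ then lies outside the disks.
\end{lemma}

\subsection{Proofs}

We use two standard facts of Nielsen theory \cite{Ji,Fr}. Let $f$ be a self-map of a compact surface. The curves in the mapping torus traced by Nielsen equivalent fixed points of $f^n$ are freely homotopic, hence have the same linking numbers. Under a homotopy of $f$, a Nielsen class of non-zero index is continued to a class with the same index and the same free homotopy class. In particular, the total index of the fixed points with prescribed linking numbers is a homotopy invariant.

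To work on compact surfaces, we blow up each puncture to a circle of directions.

\begin{proof}[Proof of Lemma \ref{fixed}]
Blow up $P$. The linking number of $o$ with $P$ is $\nu(o)>0$, while all other fixed points of $F$ have linking number $0$ with $P$. Hence $\{o\}$ is a Nielsen class, and its index is $1$.

Let $F_t$, $0\leq t\leq1$, be an isotopy from $F$ to $g$ relative to $P\cup\partial D$. The class $\{o\}$ is continued to a class of $g$. That is, there are a fixed point $o'$ of $g$ and a path $\gamma$ in $D\setminus P$ from $o$ to $o'$, such that $t\mapsto F_t(\gamma(t))$ is homotopic to $\gamma$ relative to its endpoints. The point $o'$ is not on $\partial D$, because it links $P$.

Choose an isotopy $h_t$ which starts at the identity, fixes $P\cup\partial D$, and satisfies $h_t(o)=\gamma(t)$. Along the isotopy $h_t^{-1}F_th_t$, the point $o$ describes a loop which is null-homotopic in $D\setminus P$. By the Birman exact sequence \cite{FM}, $F$ is isotopic to $h_1^{-1}gh_1$ relative to $P\cup\{o\}\cup\partial D$. We replace $g$ by this conjugate, and the disks by their preimages under $h_1$. Since $s\geq2$, the disks contain no fixed point.
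\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
Let $g$ be as in Lemma \ref{fixed}, and blow up $P\cup\{o\}$. Fix an integer $a$. We compare the fixed points of $F^n$ and of $g^n$ whose curves have linking number $a$ with $P$ and linking number $r$ with $o$.

For $F^n$, the linking number with $o$ is $0$ at the sink and on $\partial D$. It is $n/2$ on the circle which replaces $o$, and $n\rot(P)$ on the circles which replace $P$. By \eqref{range}, none of these points is counted. By Lemma \ref{link}, the total index is therefore minus the coefficient of $t^a$ in $\Lambda_{n,r}$.

For $g$, the disks sweep out a solid torus $V$ which is disjoint from the curve of $o$. Let $C$ be its core. The curve of $P$ is homologous in $V$ to $dC$, so $\lk(C,o)=s\rot(P)$. A fixed point of $g^n$ inside the disks traces a curve homologous in $V$ to $(n/s)C$. Its linking number with $o$ is then $n\rot(P)\neq r$, and it is not counted. A fixed point outside the disks traces a curve $\beta$ disjoint from $V$, and $\lk(\beta,P)=d\lk(\beta,C)$.

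Thus, if $d$ does not divide $a$, no fixed point of $g^n$ is counted. By homotopy invariance, the coefficient of $t^a$ vanishes.
\end{proof}

\section{Tuning and the index: proof of Theorem \ref{divide}}\label{sec:index}

Throughout this section, $P$ is an orbit of period $N\geq2$ and $M:=\max P$. We first show that only the sequences which stay below $M$ contribute to the linking polynomials.

\begin{lemma}\label{cancel}
Suppose that \eqref{range} holds, and let $Z'$ be the set of $z\in Z_{n,r}$ which have a shift larger than $M$. Then the terms of $\Lambda_{n,r}$ indexed by $Z'$ add up to zero.
\end{lemma}

\begin{proof}
Let $E:=P\cup\{o\}$, so that $\sigma(E)=E$ and $\max E=M$. For $z,z'\notin E$, write $z\sim z'$ if no point of $E$ lies between them. This is an equivalence relation, and the invariance of $E$ gives:
\begin{enumerate}
\item[(a)] if $z\sim z'$, then $0z\sim0z'$ and $1z\sim1z'$;
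\item[(b)] if $z>M$, then $0z\sim1z$.
\end{enumerate}
Indeed, the shift of a point between $0z$ and $1z$ is larger than $z$, which proves (b), and (a) is similar.

Given $z\in Z'$, let $k\geq0$ be minimal such that $\sigma^{k+1}z>M$. Let $z^*$ be obtained from $z$ by changing the letters in positions $k,k+n,k+2n,\dots$. We claim that
\begin{equation}\label{samegap}
\sigma^iz^*\sim\sigma^iz\qquad\text{for all }i\geq0.
\end{equation}
Let $z^{(j)}$ be obtained by making only the first $j$ of these changes. By (a), (b) and descending induction on $i$, we have $\sigma^iz^{(j)}\sim\sigma^iz$ for all $i$. Letting $j\to\infty$, we find that no point of $E$ lies strictly between $\sigma^iz^*$ and $\sigma^iz$. In particular $\sigma^{k+1}z^*\geq M$, so $z^*\neq o$, and $\sigma^iz^*$ is right exactly when $\sigma^iz$ is. Hence $z^*\in Z_{n,r}$. Since $Z_{n,r}$ is shift invariant and disjoint from $E$, this proves \eqref{samegap}.

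By \eqref{samegap}, $z^*$ belongs to $Z'$ and has the same $k$, so $z\mapsto z^*$ is an involution of $Z'$. It changes the parity of $e(z)$. It preserves all the numbers $\nu(\sigma^iz)$, and $\nu(\sigma^{k+1}z)=0$, so it preserves $\lk_n(z)$. The terms therefore cancel in pairs.
\end{proof}

\begin{proposition}\label{twoterms}
Suppose that $P$ has height $q=m/n<\frac12$ and that $\rot(P)\neq q$. Then $\mu(P)\geq1$ and
$$\Lambda_{n,m}(t)=n\left(t^{mN}-t^{mN-\mu(P)}\right).$$
\end{proposition}

\begin{proof}
Since $\rot(P)\neq q$, $P$ is not a rotation orbit. Hence $\zeta<M\leq\rho$ by Lemma \ref{rotation}(iv), and $\mu(P)\geq1$. By Lemma \ref{rotation}(ii) and (iii), the points of $Z_{n,m}$ whose orbit stays below $M$ are exactly the $2n$ points of $R_q$. The word $v1$ is even and $v0$ is odd, so Lemma \ref{cancel} gives
$$\Lambda_{n,m}(t)=n\left(t^{\lk_n(\lambda)}-t^{\lk_n(\zeta)}\right).$$

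It remains to compute the two exponents. For $z\notin P$, the points $p\in P$ with $\sigma p>z$ are those which lie between $0z$ and $1z$. Hence
\begin{equation}\label{nu}
\nu(z)=\nu(0z)-\nu(1z).
\end{equation}
Note also that $\min P=\sigma M$. Indeed, if $p=\min P$, then $0p<p$ is not in $P$. So $1p\in P$ and $1p\leq M$, which gives $p\geq\sigma M$.

Let $z\in R_q$ be a right point. By Lemma \ref{rotation}(i), $10\,\sigma z=z^+\geq\rho\geq M$, that is, $0\,\sigma z\leq\min P$. Equality is impossible, since $\sigma z\notin P$. Thus $\nu(0\,\sigma z)=N$, and \eqref{nu} yields
$$\nu(\sigma z)=N-\nu(z).$$

Now apply Lemma \ref{link} to one of the two rotation orbits. A point which begins with $1$ is either a right point $z$, or the last letter of a lap of type $A$. In the first case it contributes $N-\nu(z)$. In the second case it contributes $\nu(z')$, where $z'$ is the right point which follows. There are $m$ right points, so the linking number equals
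$$mN-\sum\nu(z'),$$
where the sum runs over the right points $z'$ which follow a lap of type $B$. The orbit of $\lambda$ has no such point, and in the orbit of $\zeta$ the only one is $\zeta$. Hence $\lk_n(\lambda)=mN$ and $\lk_n(\zeta)=mN-\mu(P)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{divide}.}
Suppose that $P$ has tubes of size $d$. By Proposition \ref{twoterms}, the monomial $t^{mN-\mu(P)}$ appears in $\Lambda_{n,m}$ with non-zero coefficient. By Proposition \ref{product}, $d$ divides $mN-\mu(P)$. Since $d$ divides $N$, it divides $\mu(P)$.

If $\mu(P)$ and $N$ are coprime, it follows that $P$ is not reducible. It is not of finite order either, by Proposition \ref{hall}, because $\rot(P)\neq q$. Hence it is pseudo-Anosov.\qed

\section{Dominant prefixes: proof of Theorems \ref{main} and \ref{sharp}}\label{sec:dom}

Let us fix a word $w$ and a rational $q=m/n<q_w$; in particular $q<\frac12$. We call a \emph{block} any of the four words $c_q\,x\,w\,y$. The next lemma says that the prefix dominates everything else in a concatenation of blocks.

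\begin{lemma}\label{dominant}
Let $P$ be the orbit of a periodic concatenation of blocks.
\begin{enumerate}
\item[(i)] The points of $P$ at which a block starts lie strictly between $\zeta$ and $\rho$.
\item[(ii)] All other points of $P$ are smaller than $\lambda$.
\item[(iii)] $\rot(P)>q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=c_q\,x\,w\,y\,M'$ be a point at which a block starts. Since $c_q=v01$, we can write
$$M=v0\,T,\qquad T:=1\,x\,w\,y\,M'.$$
The point $M'$ also begins with $v0$, so $M'>\lambda$. Let $W:=\overline{10w0}$. By \eqref{scope}, every shift of $W$ is smaller than $\lambda$.

\smallskip
\emph{Step 1. If $u$ is a (possibly empty) suffix of $10w$, or if $u=1w$, then $u\,y\,M'<\lambda$.}

We have $u0W<\lambda$. Indeed, this is a shift of $W$ if $u$ is a suffix of $10w$, while $1w0W<(1w0W)^+=W$. There are three cases.
\begin{itemize}
\item If $u$ is odd, then $W<\lambda<M'$ gives $0W<yM'$, hence $uyM'<u0W<\lambda$.
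\item If $\lambda$ does not begin with $u$, then the comparison with $\lambda$ is decided inside $u$. So $uyM'<\lambda$, just as for $u0W$.
\item If $u$ is even and $\lambda=u\lambda'$, then $u$ consists of complete laps of $\lambda$, so $\lambda'$ is right. Since $M'$ is right, $yM'$ is left, and $uyM'<u\lambda'=\lambda$.
\end{itemize}

\smallskip
\emph{Step 2. We have $T<\lambda$. Moreover $T>1z$ for every right sequence $z$ with $z^+\geq\lambda$.}

If $x=0$, the first claim follows from Step 1, and the second holds because $T$ begins with $10$ and $1z$ with $11$. If $x=1$, the first claim holds because $T$ begins with $11$ and $\lambda$ with $10$. In this case $T=1T'$, where $T':=1wyM'$, and Step 1 gives
\begin{equation}\label{plus}
(T')^+=10\,w\,y\,M'<\lambda.
\end{equation}
Hence $(T')^+<z^+$, so $T'<z$ and $T>1z$.

\smallskip
\emph{Step 3. Proof of (i).}

The word $v0$ is odd and $T<\lambda<\zeta$, so $M>v0\zeta=\zeta$. Next, write $\rho=v01\rho'$. Then $S_j(\rho')=\lfloor j\theta\rfloor$, that is, $(\rho')^+=\rho\geq\lambda$. By Step 2 we have $T>1\rho'$, hence $M<\rho$.

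\smallskip
\emph{Step 4. Proof of (ii).}

Steps 1 and 2 deal with $T$ and with all later shifts inside the block. Consider a shift $z\neq M$ which starts inside $v0$. If $z$ begins with $0$ or $11$, then $z<\lambda$. Otherwise, writing $c_q=A_{r_1}\cdots A_{r_m}$, there is $1\leq i<m$ such that
$$z=A_{r_{i+1}}\cdots A_{r_{m-1}}\,10^{r_m-2}\,T.$$
As $T$ begins with $1$, the sequence $z$ begins with the word $A_{r_{i+1}}\cdots A_{r_m}$. For $j\leq m-i$ we have
$$r_{i+1}+\dots+r_{i+j}=\lfloor(i+j)\theta\rfloor-\lfloor i\theta\rfloor\leq\lceil j\theta\rceil=S_j(\lambda).$$

Suppose that the inequality is strict for some $j$, and take the least one. After a common even prefix, $z$ reads $10^{\ell}1$ and $\lambda$ reads $10^{\ell}0$, where $\ell=r_{i+j}-2$. Hence $z<\lambda$.

Suppose instead that equality holds for all $j\leq m-i$. Then $z=uT$ and $\lambda=u1\lambda'$, where $u$ is odd and $\lambda'$ is a right point of $R_q$. By Lemma \ref{rotation}(i) and Step 2 we have $T>1\lambda'$, so again $z<\lambda$.

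\smallskip
\emph{Step 5. Proof of (iii).}

Call a right sequence $z$ \emph{short} if $S_j(z)<j\theta$ for some $j\geq1$. By Lemma \ref{compare}, every right $z<\lambda$ is short, since $S_j(z)\leq\lceil j\theta\rceil-1$ at the first lap where it differs from $\lambda$.

Let us check that $M$ is short too. If $T$ is right, then $v0$ consists of $m$ laps of $M$, of total length $n=m\theta$, and $T$ is short. So $M$ is short. If $T$ is left, then $x=1$, the sequence $T'$ is right, and $M=c_qT'$. By \eqref{plus}, there is $j$ with $S_j(T')+1<j\theta$. Therefore
$$S_{m+j}(M)=n+1+S_j(T')<(m+j)\theta.$$

Thus every right point of $P$ is short. From any right point we can pass to another one along a group of laps of average length less than $\theta$. Since $P$ is finite, repeating this eventually produces a cycle, which covers a whole number of periods. So the average lap length of $P$ is less than $\theta$, that is, $\rot(P)>q$.
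\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Apply Lemma \ref{dominant} to the orbit $P$ of $\overline{c_qxwy}$. This point is strictly larger than its other shifts, so $c_qxwy$ is the code of $P$. It lies between $\lambda$ and $\rho$, so $P$ has height $q$. It is the only point of $P$ larger than $\zeta$, so $\mu(P)=1$. Finally $\rot(P)\neq q$, and Theorem \ref{divide} shows that $P$ is pseudo-Anosov.\qed

\medskip

\noindent{\bf Proof of Theorem \ref{sharp}.}
Let $u:=c_qxw$. We have just seen that $u0$ and $u1$ are codes, so $\tau=\tau_u$ is defined, and the orbit of $\tau(z)$ has tubes of size $d$. It is a concatenation of blocks, which start at exactly $d$ distinct points. By Lemma \ref{dominant}, it has height $q$, index $d$ and rotation number larger than $q$.\qed

\section*{Appendix: Tuning for continued fractions}

Let us check that the operators of section \ref{sec:tuning} are those of \cite{CT}, using the dictionary between continued fractions and kneading sequences from \cite{BCIT}. This is not needed in the proofs.

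To a finite or infinite string of partial quotients we associate the binary string
$$\iota(a_1,a_2,\dots):=0^{a_1-1}1\,0^{a_2-1}1\cdots.$$
This identification carries the order of the irrationals in $(0,1)$ to the unimodal order. A rational $r\in(0,1)$ has an expansion $S_0$ of even length and an expansion $S_1$ of odd length. Their images under $\iota$ are two words $U01$ and $U11$, in some order, and $\iota(S_0)$ is the even one. The operator of \cite{CT} is
$$\tau_r([0;a_1,a_2,\dots])=[0;S_1S_0^{a_1-1}S_1S_0^{a_2-1}\dots].$$
Setting $u:=1U$, and letting $\tau_u$ denote the corresponding substitution, we get
$$1\,\iota(\tau_r(\xi))=\tau_u(1\,\iota(\xi))$$
for every irrational $\xi\in(0,1)$.

\end{document}
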